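\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}{Open Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
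\newcommand{\ceil}[1]{\lceil#1\rceil}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A Sharp Round Hierarchy Theorem for Local State Discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two parties who share an unknown quantum state may try to recognize it by local operations and classical communication (LOCC). Since measuring disturbs the state, the number of times they can speak matters even if their messages are arbitrarily long. It is known that each of the first two rounds of communication can increase their distinguishing power by an unbounded factor. Lancien (2016) asked whether this continues:
\begin{quote}\itshape
For every $r$, are there two states that are easy to tell apart in $r$ rounds, yet almost impossible to tell apart in $r-1$?
\end{quote}
We show that there are, and we determine the exact exponent of the largest gap. For every $r\ge1$ and $d\ge2$, there are two separable states on $\C^d\otimes\C^d$ that (1) can be distinguished perfectly in $r$ rounds, whereas (2) every $(r-1)$-round protocol has bias $O(r\log d)\cdot d^{-1/(\floor{r/2}+2)}$. Conversely, for any two states, the $r$-th round multiplies the best bias by at most $(36d)^{1/(\floor{r/2}+2)}$. For the task of identifying one state out of many, we show that the exponent is exactly $1/(\floor{r/2}+1)$.
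\end{abstract}

\tableofcontents

\section{Introduction}

The study of state discrimination by distant parties goes back to Peres and Wootters~\cite{PW91}. It has led to the discovery of nonlocality without entanglement~\cite{BDF99} and of quantum data hiding~\cite{DLT02}. In the basic version of the problem, Alice and Bob hold the two halves of a system $\C^d\otimes\C^d$, prepared in one of two known, equally likely states. They measure their own halves, exchange classical messages, and guess which state they were given. A protocol that guesses correctly with probability $(1+\beta)/2$ is said to have \emph{bias} $\beta$. The best bias within a class of protocols defines a norm on the difference of the two states~\cite{MWW09}, and classes are compared through the ratios of their norms.

LOCC protocols are graded by the number of messages, or \emph{rounds}, that they use. With no rounds, the parties measure independently and their outcomes are compared afterwards. With one round, one party can choose a measurement after hearing the other's outcome. For two orthogonal pure states this already gives perfect discrimination~\cite{WSHV00}. For mixed states, the gap between zero rounds and one round is unbounded as $d$ grows~\cite{AL15}, and so is the gap between one round and two~\cite{Lan16}. Lancien~\cite[Section 7.7.3]{Lan16} asked whether the same happens at every level:
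\begin{quote}\itshape
Can one more round always turn a nearly hopeless discrimination task into an easy one?
\end{quote}

This is a question about whether LOCC can be replaced by a simpler model. Protocols with many rounds are hard to analyze, and they are demanding to run, since the parties must keep their systems coherent while messages travel. If some fixed number of rounds captured the LOCC norm up to a constant factor, then security against that many rounds would suffice for data hiding. Round hierarchies from communication complexity do not decide the matter, as they rely on messages being short. Here a party may send everything that it knows, and a lower bound has to come from the disturbance caused by learning it.

\subsection{Our Results}

Our first theorem answers the question in the affirmative, for every number of rounds.

\begin{theorem}[see Theorem~\ref{thm:hierarchy}]\label{thm:intro-lower}
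For every $r\ge1$ and $d\ge2$ there are two separable states on $\C^d\otimes\C^d$ such that:
\begin{enumerate}[(i)]
\item some $r$-round protocol distinguishes them with certainty; yet
\item every $(r-1)$-round protocol has bias $O(r\log d)\cdot d^{-1/(\floor{r/2}+2)}$.
\end{enumerate}
\end{theorem}

The implied constant is absolute, so the bias in (ii) tends to zero even for $r$ as large as $\frac12\log d/\log\log d$. In particular, no fixed number of rounds approximates the LOCC norm within a factor independent of the dimension.

Our second theorem shows that the exponent is optimal for every $r$. It holds for all pairs of states, entangled or not, however small their bias.

\begin{theorem}[see Theorem~\ref{thm:reduction}]\label{thm:intro-upper}
For every $r\ge1$ and any two states on $\C^d\otimes\C^d$, the best bias in $r$ rounds is at most $(36d)^{1/(\floor{r/2}+2)}$ times the best bias in $r-1$ rounds.
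\end{theorem}

Thus, up to a logarithmic factor, rounds $1,2,3,4,5,\dots$ are worth at most, and in the worst case exactly, the factors
\[
d^{1/2},\quad d^{1/3},\quad d^{1/3},\quad d^{1/4},\quad d^{1/4},\quad\dots
\]
For $r\le2$ our bounds have no logarithm, so the largest gap between two-round and one-way protocols, with either party allowed to start, is $\Theta(d^{1/3})$. Once $r\ge\log d$, one more round is worth only a constant factor.

The same methods apply when the parties must identify one state from a list of any length. The exponent is then different.

\begin{theorem}[see Theorems~\ref{thm:hierarchy} and~\ref{thm:reduction}]\label{thm:intro-many}
Let $r\ge1$ and $d\ge2$.
\begin{enumerate}[(i)]
\item There is a set of orthonormal product states in $\C^d\otimes\C^d$ whose members can be identified with certainty in $r$ rounds, while in $r-1$ rounds a uniformly random member is identified with probability $O(r\log d)\cdot d^{-1/(\floor{r/2}+1)}$.
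\item For every ensemble on $\C^d\otimes\C^d$, the best success probability in $r$ rounds is at most $d^{1/(\floor{r/2}+1)}$ times that in $r-1$ rounds.
\end{enumerate}
\end{theorem}

Two problems are left open.

\begin{openproblem}[The last logarithm]
Our bounds differ by a factor $O(r\log d)$ when $r\ge3$. What is the correct lower-order term? In particular, can the gap be unbounded for every $r=o(\log d)$?
\end{openproblem}

\begin{openproblem}[Several steps at a time]
What is the largest gap between $r$ rounds and $s$ rounds when $s<r-1$? Proposition~\ref{prop:many} gives an upper bound, which we do not claim to be tight.
\end{openproblem}

\subsection{Previous Work}

The closest results are those of Aubrun and Lancien. In~\cite{AL15} they give two states that are perfectly distinguishable in one round and have bias $O(1/\sqrt d)$ in zero rounds, and they ask whether the gap between one-way and general LOCC can be unbounded. Lancien's thesis~\cite{Lan16} has unbounded gaps for the first two steps of the hierarchy and poses the general case. For $r=1$, our states are those of~\cite{AL15}.

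Other separations between one-way and two-way discrimination appear in~\cite{OH08,Nat13,CH14,CB17} and, recently, in work of Lim~\cite{Lim26} on sets of maximally entangled states. For arbitrarily many rounds, the separations that we know of concern exact tasks. Xin and Duan~\cite{XD08} give product states in $\C^d\otimes\C^d$ whose perfect discrimination needs $\Omega(d)$ rounds. Chitambar et al.~\cite{CLMOW14} show that the classes of $r$-round LOCC instruments are all distinct. Chitambar and Hsieh~\cite{CH17} construct state transformations that can be carried out in $r$ rounds and no fewer. These results show that a shorter protocol cannot be perfect, but they allow it to be very good. Indeed, by Theorem~\ref{thm:intro-many}, saving one of $\Omega(d)$ rounds lowers the success probability by only $O(\log d/d)$.

Our construction combines two known ideas. One is \emph{locking}: information encoded in an unknown basis is almost inaccessible~\cite{DHLST04,HLSW04,FHS13}. We need it in the setting where the basis is disclosed after the measurement, studied in~\cite{BWW08}. The other is \emph{pointer chasing}~\cite{PS84,NW93}, from which we also borrow the device of revealing the pointers one at a time in the analysis. Our converse uses complex interpolation in the manner of Stein~\cite{Ste56}, a tool that has been applied to entropy inequalities in, e.g.,~\cite{Bei13,SBT17}. We are not aware of an earlier use of it to remove rounds from a protocol.

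\paragraph{Rounds in other settings.} With bounded message length, pointer chasing gives round hierarchies for classical~\cite{NW93} and quantum~\cite{KNTZ07} communication. In the other direction, some LOCC tasks do not benefit from interaction at all: one message suffices for every LOCC transformation between bipartite pure states~\cite{LP01}.

\subsection*{Organization}
Section~\ref{sec:prelim} collects notation and the results that we quote, and Section~\ref{sec:def} defines the model. The hierarchy theorem is proved in Section~\ref{sec:hierarchy} and its converse in Section~\ref{sec:reduction}; these two sections can be read independently. Section~\ref{sec:remarks} treats the removal of many rounds and gives an explicit construction.

\section{Preliminaries}\label{sec:prelim}

We use the following notation.
\begin{itemize}
\item All Hilbert spaces are finite-dimensional, $[n]=\{1,\dots,n\}$, and $\log$ is the binary logarithm. The imaginary unit is $\ii$.
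\item $\norm{\cdot}_p$ is the $\ell_p$ norm of a vector and the Schatten $p$-norm of a matrix. Thus $\norm{X}_\infty$ is the operator norm.
\item $\diag(X)$ is the vector of diagonal entries of $X$. If $\sigma$ is a state and $U$ is unitary, then $\diag(U^\dagger\sigma U)$ is the distribution obtained by measuring $\sigma$ in the basis $(U\ket{x})_x$.
\end{itemize}

\paragraph{Random unitaries and nets.} We need concentration of measure and the usual discretization of the sphere.

\begin{fact}[\cite{MM13}]\label{fact:conc}
There is an absolute constant $c>0$ such that the following holds. Let $U_1,\dots,U_K$ be independent Haar-random $D\times D$ unitaries. Let $F$ be a real function of them that is $L$-Lipschitz for the metric $(\sum_k\norm{U_k-U'_k}_2^2)^{1/2}$. Then $\Pr[\,|F-\E F|>t\,]\le2\exp(-cDt^2/L^2)$ for all $t>0$.
\end{fact}

\begin{fact}[see, e.g.,~\cite{Ver12}]\label{fact:net}
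The unit sphere of $\C^D$ has a $\frac14$-net $\cN_D$ of size at most $81^D$. The maximum of any seminorm on the sphere is at most twice its maximum on $\cN_D$, and every Hermitian $H$ satisfies $\norm{H}_\infty\le2\max_{v\in\cN_D}|\bra vH\ket v|$.
\end{fact}

\paragraph{A measurement that sees the $2$-norm.} The next fact is the one-party case of a theorem of Lancien and Winter, which builds on~\cite{AE07,MWW09}. It holds for every weighted projective $4$-design, and finite designs exist by Carath\'eodory's theorem.

\begin{fact}[\cite{LW13}]\label{fact:design}
In every dimension there is a finite POVM $(E_v)_v$ such that every Hermitian $X$ satisfies $\norm{X}_2\le\sqrt{18}\sum_v|\tr(E_vX)|$.
\end{fact}

\paragraph{The three lines theorem.} Let $h$ be holomorphic and bounded on the strip $0\le\operatorname{Re}\zeta\le1$. If $|h|\le N_0$ on the line $\operatorname{Re}\zeta=0$ and $|h|\le N_1$ on the line $\operatorname{Re}\zeta=1$, then $|h(\theta)|\le N_0^{1-\theta}N_1^{\theta}$ for all $\theta\in(0,1)$.

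\section{Protocols with a Bounded Number of Rounds}\label{sec:def}

We count messages, so a protocol with $r$ rounds involves $r+1$ measurements.

\begin{definition}[$r$-Round Protocols]\label{def:protocol}
For $r\ge1$, an \emph{$r$-round protocol} consists of \emph{turns} $0,1,\dots,r$, taken alternately by Alice and Bob. Either of them may start.
\begin{enumerate}[(i)]
\item \textsf{Measurement:} At turn $j$, the acting party applies to its own system an \emph{instrument}, that is, a finite family of operators $(M_y)_y$ with $\sum_yM_y^\dagger M_y=I$. The operators may map into any finite-dimensional space, and the instrument may depend on the earlier outcomes $m_0,\dots,m_{j-1}$.
\item \textsf{Communication:} If $j<r$, the outcome $m_j$ is sent to the other party.
\item \textsf{Decision:} The answer is a function of the \emph{transcript} $m=(m_0,\dots,m_r)$.
\end{enumerate}
In a \emph{$0$-round protocol}, each party applies one fixed instrument, and the transcript is the pair of outcomes.
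\end{definition}

On a state $\rho$, a prefix of the transcript occurs with probability $\tr[(A\otimes B)\rho]$. Here Alice's \emph{effect} is $A=K^\dagger K$, where $K$ is the product of the operators that she applied during this prefix, and Bob's effect $B$ is defined in the same way. For a complete transcript we write $A_m$ and $B_m$.

\begin{definition}[Bias and Success Probability]
For a Hermitian operator $\Delta$ and a finite ensemble $\cE=(\pi_x,\rho_x)_x$, let
\[
\norm{\Delta}_{(r)}=\sup\sum_m\bigl|\tr[(A_m\otimes B_m)\Delta]\bigr|,
\qquad
P_r(\cE)=\sup\sum_m\max_x\pi_x\tr[(A_m\otimes B_m)\rho_x],
\]
where the suprema are over $r$-round protocols. The best $r$-round bias for two states $\rho_+,\rho_-$ is $\frac12\norm{\rho_+-\rho_-}_{(r)}$.
\end{definition}

\begin{remark}[On generality]\label{rem:general}
Local ancillas and randomness are covered by Definition~\ref{def:protocol}. Instruments with several Kraus operators per outcome give nothing more, because announcing the Kraus index only refines the transcript. Also, every $(r-1)$-round protocol can be viewed as an $r$-round protocol with a prescribed first speaker. For $r\ge2$, add a trivial turn at the beginning or at the end; for $r=1$, perform the two measurements in the prescribed order.
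\end{remark}

\section{A Strong Round Hierarchy}\label{sec:hierarchy}

We prove that even $r$ rounds are of little use if the wrong party starts. From now on we write
\[
w=\floor{r/2}+1
\]
for the number of turns taken by the party who acts last.

\begin{theorem}[Round Hierarchy Theorem]\label{thm:hierarchy}
There is an absolute constant $C$ such that the following holds for every $r\ge1$ and every even $n\ge2$.
\begin{enumerate}[(a)]
\item\label{it:basis} There is an orthonormal product basis of $\C^{n^w}\otimes\C^{n^{\ceil{r/2}}}$ whose members are identified with certainty by an $r$-round protocol in which Alice starts. Every $r$-round protocol in which Bob starts identifies a uniformly random member with probability at most $Cr^2(\log n)/n$.
\item\label{it:pair} There are two separable states, with local dimensions at most $n^{w+1}$, that are distinguished with certainty by an $r$-round protocol in which Alice starts. Every $r$-round protocol in which Bob starts has bias at most $Cr^2(\log n)/n$, and at most $C/n$ if $r\le2$.
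\end{enumerate}
\end{theorem}

By Remark~\ref{rem:general}, both bounds apply to all $(r-1)$-round protocols. To deduce Theorem~\ref{thm:intro-lower}, put $y=d^{1/(w+1)}$. If $y<2$, the claimed bound is trivial for a suitable constant. Otherwise let $n$ be the largest even integer with $n\le y$, and embed both local spaces in $\C^d$. Then $n\ge y/2$ and $r^2\log n\le2r\log d$, as required. Theorem~\ref{thm:intro-many}(i) follows in the same way with $y=d^{1/w}$.

Both parts use a \emph{chain of locked pointers}. There are registers $R_0,\dots,R_r$ of dimensions $n_0,\dots,n_r$. Alice holds the even-numbered registers and Bob holds the odd-numbered ones. For each $j\ge1$ we fix a \emph{lock}, namely a family of unitaries $U_{j,k}$ on $R_j$ indexed by \emph{keys} $k\in[n_{j-1}]$. For $x=(x_0,\dots,x_r)\in[n_0]\times\dots\times[n_r]$, let
\begin{equation}\label{eq:chain}
\ket{\psi_x}=\ket{x_0}\otimes U_{1,x_0}\ket{x_1}\otimes U_{2,x_1}\ket{x_2}\otimes\dots\otimes U_{r,x_{r-1}}\ket{x_r}.
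\end{equation}
In words, each pointer names the basis in which the next pointer is written.

\subsection{High-Level Overview}

If Alice starts, the parties open the registers in order. If Bob starts, then turn $j$ belongs to the party who does \emph{not} hold $R_j$. The holder of $R_j$ last acted at turn $j-1$, when the key $x_{j-1}$ was not yet available. We want to conclude that $x_j$ is still unknown after turn $j$. The difficulty is that a party can measure all of its registers jointly, and can do so gently, over many turns. The argument has two steps.
\begin{enumerate}
\item \textsf{From protocols to single locks.} Let $p_j$ be the distribution of $x_j$ given the first $j+1$ outcomes and \emph{all the earlier pointers}. We show that $p_j$ arises by drawing a key $k$ from $p_{j-1}$ and measuring, in the $k$-th basis, a state that was fixed before $k$ was drawn (Lemma~\ref{lem:posterior}). Whatever the protocol does affects only the choice of that state.
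\item \textsf{Locks that preserve uncertainty.} We construct locks for which a flat $p_{j-1}$ forces a flat $p_j$ (Lemma~\ref{lem:locks}). Along the chain, flatness is measured in $\ell_\infty$. To hide a single bit at the optimal dimension, we use two larger locks at the end: one passes from $\ell_\infty$ to $\ell_2$, and the other from $\ell_2$ to the bias of the bit.
\end{enumerate}
We now state the ingredients and assemble them.

\begin{claim}\label{clm:easy}
For any locks, the vectors~\eqref{eq:chain} form an orthonormal product basis, and an $r$-round protocol in which Alice starts finds $x$ with certainty.
\end{claim}
\begin{proof}
If $x$ and $x'$ first differ at position $j$, then their factors in $R_j$ are distinct members of the same orthonormal basis. The number of vectors equals the dimension. At turn $0$, Alice measures $R_0$ in the standard basis. At turn $j\ge1$, the holder of $R_j$ has just received $x_{j-1}$, and obtains $x_j$ by measuring in the basis given by $U_{j,x_{j-1}}$.
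\end{proof}

Fix an $r$-round protocol in which Bob starts, and run it on $\psi_x$ for a uniformly random $x$. For $0\le j\le r$, define the \emph{view}
\[
V_j=(m_0,\dots,m_j;\ x_0,\dots,x_{j-1}),
\]
and let $p_j$ be the conditional distribution of $x_j$ given $V_j$. Thus $p_j$ is a random probability vector, determined by $V_j$.

\begin{lemma}[Posterior Lemma]\label{lem:posterior}
The vector $p_0$ is uniform. For each $j\ge1$ there is a state $\sigma$ on $R_j$, determined by $V_{j-1}$, such that $p_j=\diag(U_{j,x_{j-1}}^\dagger\,\sigma\,U_{j,x_{j-1}})$. Consequently, for every function $\phi$,
\begin{equation}\label{eq:recursion}
\E[\phi(p_j)\mid V_{j-1}]=\sum_kp_{j-1}(k)\,\phi\bigl(\diag(U_{j,k}^\dagger\,\sigma\,U_{j,k})\bigr).
\end{equation}
\end{lemma}

For even $n$, let $\chi\in\{\pm1\}^{n^2}$ be $+1$ on the first half of the coordinates and $-1$ on the second half.

\begin{lemma}[Locking Lemma]\label{lem:locks}
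There is an absolute constant $C_0\ge1$ such that, for every even $n\ge2$ and $\eta=C_0(\log n)/n$, there are three families of unitaries with the following properties. Each inequality holds for all probability vectors $p$ on the keys and all states $\sigma$.
\begin{enumerate}[(I)]
\item\label{lock:one} A family with $n$ keys in dimension $n$:
$\ \sum_kp(k)\norm{\diag(U_k^\dagger\sigma U_k)}_\infty\le\bigl(\sqrt{\norm p_\infty}+\sqrt\eta\bigr)^2$.
\item\label{lock:two} A family with $n$ keys in dimension $n^2$:
$\ \sum_kp(k)\norm{\diag(U_k^\dagger\sigma U_k)}_2\le C_0\norm p_\infty$.
\item\label{lock:three} A family with $n^2$ keys in dimension $n^2$:
$\ \sum_kp(k)\,|\langle\chi,\diag(U_k^\dagger\sigma U_k)\rangle|\le C_0\norm p_2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
Suppose that $n_0=\dots=n_j=n$ and that locks $1,\dots,j$ are of type~\ref{lock:one}. For $1\le i\le j$, equation~\eqref{eq:recursion} and the triangle inequality in $L^2$ give
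\[
\sqrt{\E\norm{p_i}_\infty}\le\Bigl(\E\bigl(\sqrt{\norm{p_{i-1}}_\infty}+\sqrt\eta\bigr)^2\Bigr)^{1/2}\le\sqrt{\E\norm{p_{i-1}}_\infty}+\sqrt\eta .
\]
Since $\norm{p_0}_\infty=1/n\le\eta$, we get
\begin{equation}\label{eq:flat}
\E\norm{p_j}_\infty\le\bigl(n^{-1/2}+j\sqrt\eta\bigr)^2\le(j+1)^2\eta .
\end{equation}

For part~\ref{it:basis}, let all registers have dimension $n$ and all locks be of type~\ref{lock:one}. Alice holds $w$ registers and Bob holds $\ceil{r/2}$. The perfect protocol is that of Claim~\ref{clm:easy}. If Bob starts, the guess for $x_r$ is a function of the transcript, hence of $V_r$. It is therefore correct with probability at most $\E\norm{p_r}_\infty\le(r+1)^2\eta$.

For part~\ref{it:pair}, let $n_{r-1}=n_r=n^2$ and let all earlier registers have dimension $n$. Lock $r$ is of type~\ref{lock:three}, lock $r-1$ (if $r\ge2$) is of type~\ref{lock:two}, and all earlier locks are of type~\ref{lock:one}. Each party holds at most $w$ registers, exactly one of which has dimension $n^2$, so the local dimensions are at most $n^{w+1}$. Let $\rho_\pm$ be the uniform mixture of the states $\psi_x$ with $\chi(x_r)=\pm1$. These two states are separable, and Claim~\ref{clm:easy} distinguishes them with certainty.

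Choosing one of $\rho_\pm$ at random is the same as choosing $x$ uniformly. So a protocol in which Bob starts has bias at most
\[
\E\bigl|\E[\chi(x_r)\mid m]\bigr|\le\E\bigl|\E[\chi(x_r)\mid V_r]\bigr|=\E|\langle\chi,p_r\rangle|\le C_0\,\E\norm{p_{r-1}}_2,
\]
where the last step uses~\eqref{eq:recursion} and~\ref{lock:three}. If $r=1$, then $p_0$ is uniform on $[n^2]$, and the right side is $C_0/n$. If $r\ge2$, then~\eqref{eq:recursion}, \ref{lock:two} and~\eqref{eq:flat} bound it by
\[
C_0^2\,\E\norm{p_{r-2}}_\infty\le C_0^2\bigl(n^{-1/2}+(r-2)\sqrt\eta\bigr)^2 .
\]
This equals $C_0^2/n$ for $r=2$ and is at most $C_0^2r^2\eta$ in general.
\end{proof}

It remains to prove the two lemmas.

\subsection{The Posterior Lemma: Always One Turn Late}

\begin{proof}[Proof of Lemma~\ref{lem:posterior}]
Fix $x_0,\dots,x_j$ and average $\proj{\psi_x}$ over $x_r$, then over $x_{r-1}$, and so on down to $x_{j+1}$. Each step averages one register over a complete basis, which leaves that register maximally mixed whatever its key. Hence, given $x_0,\dots,x_j$, the registers $R_0,\dots,R_j$ are as in~\eqref{eq:chain} and the remaining registers are jointly maximally mixed. In particular, the state is a product over the registers.

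For $j=0$, Bob's system is thus maximally mixed for every $x_0$. His outcome $m_0$ is independent of $x_0$, and $p_0$ is uniform.

Let $j\ge1$, and call the party who has $R_j$ the \emph{holder}. Since the state is a product, the probability of $m_0,\dots,m_j$ given $x_0,\dots,x_j$ is a product of two factors, one for each party.

The other party has $R_{j-1},R_{j-3},\dots$ and some maximally mixed registers. Its factor depends only on $m_0,\dots,m_j$ and $x_0,\dots,x_{j-1}$, that is, on $V_j$.

The holder does not act at turn $j$, because Bob starts. So the holder's effect $E$ depends only on $m_0,\dots,m_{j-1}$. Besides $R_j$, the holder has $R_{j-2},R_{j-4},\dots$ and some maximally mixed registers. Their joint state $\omega$ depends only on $x_0,\dots,x_{j-2}$. Define a positive semidefinite operator $S$ on $R_j$ by
\[
\bra uS\ket u=\tr[E\,(\proj u\otimes\omega)]\qquad\text{for all vectors }u .
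\]
Both $E$ and $\omega$ are determined by $V_{j-1}$, and so is $S$. Note that $S$ does not depend on the key $x_{j-1}$.

As the pointers are uniform, the joint probability of $V_j$ and $x_j$ has the form
\[
h(V_j)\cdot\bra{x_j}U_{j,x_{j-1}}^\dagger\,S\,U_{j,x_{j-1}}\ket{x_j}
\]
for some function $h$. The sum over $x_j$ is $h(V_j)\tr S$. Hence $\tr S>0$ for every view of positive probability, and the formula for $p_j$ holds with $\sigma=S/\tr S$. Finally, the distribution of $x_{j-1}$ given $V_{j-1}$ is $p_{j-1}$ by definition, which gives~\eqref{eq:recursion}.
\end{proof}

\subsection{The Locking Lemma: Three Kinds of Locks}

All three families are Haar-random, and the proofs are net arguments of the kind used in~\cite{HLSW04,FHS13}. The third family is the one used in~\cite{AL15}. Below, $C_1,C_2,\dots$ are absolute constants, and $C_0$ is chosen at the end to be large enough for all three parts.

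\begin{proof}[Proof of Lemma~\ref{lem:locks}]
\emph{Type~\ref{lock:one}.} Consider a set $T\subseteq[n]$ of $s\ge1$ keys and a choice of one index $x(k)\in[n]$ for each $k\in T$. Let $\Gamma$ be the $n\times s$ matrix with columns $u_k=U_k\ket{x(k)}$. We first show that, with positive probability, all such matrices satisfy
\begin{equation}\label{eq:frame}
\Bigl\|\sum_{k\in T}\proj{u_k}\Bigr\|_\infty=\norm\Gamma_\infty^2\le(1+\sqrt{\eta s})^2 .
\end{equation}

Fix $T$, the indices, and a unit vector $a\in\C^s$. The function $F=\norm{\Gamma a}_2$ is $1$-Lipschitz in the unitaries. The columns are independent unit vectors with mean zero, so $\E F^2=1$. By Fact~\ref{fact:conc}, the variance of $F$ is $O(1/n)$. Therefore $0\le1-\E F\le1-(\E F)^2=O(1/n)$. For each $s$ there are at most $(81n^2)^s$ choices of $T$, the indices, and $a\in\cN_s$. Put $\delta_s=C_1\sqrt{s(\log n)/n}$. For $C_1$ large enough, Fact~\ref{fact:conc} gives
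\[
\Pr[\,|F-1|>\delta_s\,]\le4^{-s}(81n^2)^{-s}.
\]
By a union bound, there are unitaries for which $|F-1|\le\delta_s$ for all $s$ and all these choices. Fact~\ref{fact:net} then gives $\norm{\Gamma^\dagger\Gamma-I}_\infty\le2(2\delta_s+\delta_s^2)$, so $\norm\Gamma_\infty^2\le(1+2\delta_s)^2$. This proves~\eqref{eq:frame} for $C_0\ge4C_1^2$.

Given $p$ and $\sigma$, let $x(k)$ be the position of a largest entry of $\diag(U_k^\dagger\sigma U_k)$, and let $T_t=\{k:p(k)>t\}$. Then
\[
\sum_kp(k)\bra{u_k}\sigma\ket{u_k}
=\int_0^{\norm p_\infty}\sum_{k\in T_t}\bra{u_k}\sigma\ket{u_k}\,dt
\le\int_0^{\norm p_\infty}\bigl(1+\sqrt{\eta|T_t|}\bigr)^2dt
\le\bigl(\sqrt{\norm p_\infty}+\sqrt\eta\bigr)^2 .
\]
The last step is the triangle inequality in $L^2$, together with $\int|T_t|\,dt=1$.

\medskip\noindent\emph{Type~\ref{lock:two}.} Let $D=n^2$. For $v\in\C^D$ put $F_v=(\sum_{k=1}^n\norm{U_k^\dagger v}_4^2)^{1/2}$. This is a norm in $v$, and for a unit vector $v$ it is $1$-Lipschitz in the unitaries. A uniformly random unit vector $g\in\C^D$ has $\E\norm g_4^4=2/(D+1)$, so
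\[
\E F_v^2\le n\sqrt{2/(D+1)}\le\sqrt2 .
\]
By Fact~\ref{fact:conc}, $\Pr[F_v>C_2]<81^{-D}$ for $C_2$ large enough. By Fact~\ref{fact:net}, there are unitaries with $F_v\le2C_2$ for all unit vectors $v$. For $\sigma=\proj v$ we have $\norm{\diag(U_k^\dagger\sigma U_k)}_2=\norm{U_k^\dagger v}_4^2$, and hence
\[
\sum_kp(k)\norm{\diag(U_k^\dagger\sigma U_k)}_2\le\norm p_\infty F_v^2\le4C_2^2\norm p_\infty .
\]
The left side is convex in $\sigma$, so the bound extends to mixed states.

\medskip\noindent\emph{Type~\ref{lock:three}.} Again let $D=n^2$. Let $Z$ be the diagonal matrix with diagonal $\chi$, and let $Z_k=U_kZU_k^\dagger$. For a unit vector $v$, the function $F_v=(\sum_{k=1}^D\bra vZ_k\ket v^2)^{1/2}$ is $2$-Lipschitz in the unitaries. Also,
\[
\E\bra vZ_k\ket v^2=\frac{\tr Z^2+(\tr Z)^2}{D(D+1)}=\frac1{D+1},
\]
so $\E F_v\le1$. As before, there are unitaries with $F_v\le C_3$ for all $v\in\cN_D$. By Cauchy--Schwarz and Fact~\ref{fact:net}, $\norm{\sum_ka_kZ_k}_\infty\le2C_3\norm a_2$ for every real vector $a$. Take $a_k=\pm p(k)$, with the sign of $\tr(\sigma Z_k)=\langle\chi,\diag(U_k^\dagger\sigma U_k)\rangle$. Then $\sum_kp(k)|\tr(\sigma Z_k)|=\tr(\sigma\sum_ka_kZ_k)\le2C_3\norm p_2$.
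\end{proof}

\section{A Matching Round Reduction}\label{sec:reduction}

We now show that the exponents of Theorem~\ref{thm:hierarchy} cannot be improved by any choice of states.

\begin{theorem}[Round Reduction Theorem]\label{thm:reduction}
Let $r\ge1$ and $w=\floor{r/2}+1$. Every Hermitian operator $\Delta$ and every ensemble $\cE$ on $\C^d\otimes\C^d$ satisfy
\[
\norm\Delta_{(r)}\le(36d)^{1/(w+1)}\,\norm\Delta_{(r-1)}
\qquad\text{and}\qquad
P_r(\cE)\le d^{1/w}\,P_{r-1}(\cE).
\]
\end{theorem}

Here is the idea. Say that Bob acts last. He holds $\log d$ qubits and has $w$ turns, so one of his turns should reveal only about $(\log d)/w$ bits, and Alice could guess its outcome instead of waiting for it. However, which turn reveals little depends on the transcript and on Bob's state, and he cannot find out without disturbing that state. We avoid choosing a turn. We place the protocol in an analytic family with $w$ extreme points, at each of which one of Bob's turns can be removed, and let the three lines theorem do the averaging.

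\subsection{An Analytic Family of Protocols}

Fix an $r$-round protocol. By symmetry, assume that Bob takes the last turn. For a transcript $m$, let $B_i$ be Bob's effect after his $i$-th turn, where $1\le i\le w$, and let $B_0=I$. We suppress the dependence on the transcript. For any history preceding Bob's $i$-th turn, the sum of $B_i$ over the outcomes of that turn is $B_{i-1}$.

We may assume that every $B_i$ is invertible. Indeed, replace $B_i$ by $(1-\delta)B_i+\delta u_iI$, where $u_i>0$ is the probability of Bob's first $i$ outcomes if he picks each of them uniformly at random. This preserves the summation identity. Any invertible positive operators that satisfy this identity are the effects of a protocol, namely the one in which Bob uses the instruments
\[
M_i=B_i^{1/2}B_{i-1}^{-1/2}.
\]
Our bounds will not depend on $\delta$, so we can let $\delta\to0$ at the end. From now on Bob uses these instruments; note that $M_w\cdots M_1=B_w^{1/2}$. Put
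\[
\sigma_i=\frac{B_i}{\tr B_i},\qquad q_i=\frac{\tr B_i}{\tr B_{i-1}} .
\]
Then $\sigma_0=I/d$, the numbers $q_i$ form a probability distribution over the outcomes of Bob's $i$-th turn, and
\begin{equation}\label{eq:idle}
\sigma_i^{-1/2}\,M_i\,\sigma_{i-1}^{1/2}=\sqrt{q_i}\,I .
\end{equation}
The right side of~\eqref{eq:idle} is an instrument that tosses coins and leaves the system alone.

We treat the two tasks together. In the \emph{bias case}, fix signs $f(m)\in\{\pm1\}$ and let $H_m=f(m)\Delta$. In the \emph{identification case}, fix guesses $g(m)$ and let $H_m=\pi_{g(m)}\rho_{g(m)}$. For $z=(z_0,\dots,z_{w-1})\in\C^w$, define
\begin{align*}
K_m(z)&=M_w\,\sigma_{w-1}^{z_{w-1}/2}\,M_{w-1}\cdots\sigma_1^{z_1/2}\,M_1\,\sigma_0^{z_0/2},\\
F(z)&=\sum_m\tr\bigl[\bigl(A_m\otimes K_m(\bar z)^\dagger K_m(z)\bigr)H_m\bigr].
\end{align*}
The supremum of $F(0)$ over all protocols and all signs or guesses is $\norm\Delta_{(r)}$ or $P_r(\cE)$, respectively. Let $e_0,\dots,e_{w-1}$ be the standard basis of $\R^w$. Since $\sigma_0=I/d$,
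\begin{equation}\label{eq:scale}
F(\theta e_0)=d^{-\theta}F(0)\qquad\text{for all }\theta\in\R.
\end{equation}
For $a\in\R^w$, let $N(a)=\sup_{s\in\R^w}|F(a+\ii s)|$.

\begin{claim}\label{clm:convex}
If $a=\sum_i\lambda_ia_i$ is a convex combination with positive weights, then $N(a)\le\prod_iN(a_i)^{\lambda_i}$.
\end{claim}
\begin{proof}
Expanding each $\sigma_i$ in its eigenbasis shows that $F$ is a finite linear combination of functions $\exp(\sum_j\mu_jz_j)$ with real $\mu_j$. So $F$ is entire, and it is bounded whenever $\operatorname{Re}z$ is bounded. For $b,b',s\in\R^w$, apply the three lines theorem to $\zeta\mapsto F(b+\zeta(b'-b)+\ii s)$, and take the supremum over $s$. This gives $N((1-\theta)b+\theta b')\le N(b)^{1-\theta}N(b')^\theta$. The general case follows by induction.
\end{proof}

The next two lemmas bound $N$ at the points where a turn can be removed.

\begin{lemma}[Removing an Earlier Turn]\label{lem:early}
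Let $1\le i\le w-1$ and $a_i=e_{i-1}-e_i$. Then $N(a_i)\le\norm\Delta_{(r-1)}$ in the bias case, and $N(a_i)\le P_{r-1}(\cE)$ in the identification case.
\end{lemma}

\begin{lemma}[Removing the Last Turn]\label{lem:last}
In the bias case, $N(\frac12e_{w-1})\le6\norm\Delta_{(r-1)}$. In the identification case, $N(e_{w-1})\le P_{r-1}(\cE)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The sum $a_1+\dots+a_{w-1}$ telescopes to $e_0-e_{w-1}$. Hence $e_0/w$ is the average of the $w$ points $a_1,\dots,a_{w-1},e_{w-1}$. In the identification case,~\eqref{eq:scale}, Claim~\ref{clm:convex} and the two lemmas give
\[
d^{-1/w}F(0)\le N(e_0/w)\le P_{r-1}(\cE).
\]
In the bias case, let $\theta=1/(w+1)$. Then
\[
\theta e_0=\theta a_1+\dots+\theta a_{w-1}+2\theta\cdot\tfrac12e_{w-1}
\]
is a convex combination, so $d^{-\theta}F(0)\le6^{2\theta}\norm\Delta_{(r-1)}$. Taking suprema proves both inequalities.
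\end{proof}

\subsection{Removing a Turn: Nothing to Say, No Need to Speak}

In both proofs we fix a point $z=a+\ii s$ and write $K_m^+=K_m(z)$ and $K_m^-=K_m(\bar z)$. The imaginary part of $z$ contributes the unitaries
\[
W_j^\pm=\sigma_{j-1}^{\pm\ii s_{j-1}/2}\qquad(1\le j\le w).
\]
These are determined before Bob's $j$-th turn, so the operators $M_jW_j^\pm$ again form an instrument, for either sign.

In the identification case, $A_m$ and $H_m$ are positive semidefinite. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
|F(z)|\le\sqrt{Q^+Q^-},\qquad\text{where}\quad Q^\pm=\sum_m\tr\bigl[\bigl(A_m\otimes(K_m^\pm)^\dagger K_m^\pm\bigr)H_m\bigr].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:early}]
Let $a=a_i$. By~\eqref{eq:idle}, we have $K_m^\pm=M_w^\pm\cdots M_1^\pm$, where
\[
M_i^\pm=\sqrt{q_i}\,W_i^\pm\qquad\text{and}\qquad M_j^\pm=M_jW_j^\pm\quad(j\ne i).
\]
Call a turn \emph{idle} if it consists of applying a unitary and drawing the outcome from a distribution, both determined by the preceding transcript. With the instruments $M_j^+$, or with the instruments $M_j^-$, Bob's $i$-th turn is idle.

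An idle turn of Bob, other than his last, can be removed without changing the effects of complete transcripts. Alice draws its outcome herself, continues at once with her next turn, and sends all these outcomes together. Bob applies the unitary at the start of his next turn. This saves one round if the idle turn was turn $0$, and two rounds otherwise.

In the identification case, $Q^+$ and $Q^-$ are therefore success probabilities of protocols with at most $r-1$ rounds, and~\eqref{eq:cs} gives the bound.

In the bias case, Bob runs the two sequences of instruments in superposition. He adjoins a qubit in the state $(\ket0+\ket1)/\sqrt2$ and uses the instruments $\proj0\otimes M_j^++\proj1\otimes M_j^-$. His $i$-th turn is still idle, because the distribution $q_i$ is the same for both signs. Let $|\omega|=1$. At the end of his last turn, he measures the qubit in the basis $(\ket0+b\,\omega\ket1)/\sqrt2$, where $b=\pm1$. His overall operator for the outcome $(m,b)$ is $L_{m,b}=\frac12(K_m^++b\,\bar\omega K_m^-)$, and
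\[
\sum_{b=\pm1}b\,L_{m,b}^\dagger L_{m,b}=\tfrac12\bigl(\omega\,(K_m^-)^\dagger K_m^++\bar\omega\,(K_m^+)^\dagger K_m^-\bigr).
\]
Since $A_m$ and $\Delta$ are Hermitian,
\[
\operatorname{Re}\bigl(\omega F(z)\bigr)=\sum_{m,b}b\,f(m)\tr\bigl[(A_m\otimes L_{m,b}^\dagger L_{m,b})\Delta\bigr]\le\norm\Delta_{(r-1)},
\]
where the inequality holds because the idle turn can be removed. Choose $\omega$ so that the left side is $|F(z)|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:last}]
Write $m=(u,y)$, where $y$ is the last outcome. Alice's effect $A_m=A_u$ does not depend on $y$. Put $\sigma=\sigma_{w-1}$ and
\[
J_u^\pm=W_w^\pm\,(M_{w-1}W_{w-1}^\pm)\cdots(M_1W_1^\pm).
\]
Bob can apply $J_u^+$, or $J_u^-$, within his first $w-1$ turns, because $W_w^\pm$ is known at the end of the last of them. (If $w=1$, then $J_u^\pm$ is a fixed phase.) For $a=te_{w-1}$ we have $K_m^\pm=M_w\,\sigma^{t/2}J_u^\pm$.

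\medskip\noindent\emph{Identification case, $t=1$.} We have $\norm{M_w\sigma^{1/2}}_\infty^2\le\tr(M_w\sigma M_w^\dagger)=q_w$. Hence
\[
(K_m^\pm)^\dagger K_m^\pm\le q_w\,(J_u^\pm)^\dagger J_u^\pm .
\]
So $Q^\pm$ is at most the success probability of the following protocol: Bob applies $J_u^\pm$, and Alice draws $y$ from the distribution $q_w$ at the end of turn $r-1$. This protocol omits turn $r$. Thus $Q^\pm\le P_{r-1}(\cE)$, and~\eqref{eq:cs} gives the bound.

\medskip\noindent\emph{Bias case, $t=\frac12$.} Let
\[
O_u=\sum_yf(u,y)\,M_w^\dagger M_w,\qquad\Delta_u=\tr_A[(A_u\otimes I)\Delta].
\]
Both are Hermitian, and $\norm{O_u}_\infty\le1$. Summing over $y$ first,
\[
F(z)=\sum_u\tr\bigl[\sigma^{1/4}O_u\sigma^{1/4}\cdot J_u^+\Delta_u(J_u^-)^\dagger\bigr].
\]
By H\"older's inequality, $\norm{\sigma^{1/4}O_u\sigma^{1/4}}_2\le\norm{\sigma^{1/4}}_4^2=1$. Therefore
\begin{equation}\label{eq:hs}
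|F(z)|\le\sum_u\norm{J_u^+\Delta_u(J_u^-)^\dagger}_2 .
\end{equation}

With a control qubit as in the previous proof, Bob can apply $J_u=(\ket0\otimes J_u^++\ket1\otimes J_u^-)/\sqrt2$. The Hermitian operator $X_u=J_u\Delta_uJ_u^\dagger$ has off-diagonal blocks $\frac12J_u^+\Delta_u(J_u^-)^\dagger$ and its adjoint. Let $(E_v)_v$ be the POVM of Fact~\ref{fact:design} in dimension $2d$. Then
\[
\norm{J_u^+\Delta_u(J_u^-)^\dagger}_2\le\sqrt2\,\norm{X_u}_2\le6\sum_v|\tr(E_vX_u)|.
\]
Together with~\eqref{eq:hs}, this gives
\[
|F(z)|\le6\sum_{u,v}\bigl|\tr[(A_u\otimes J_u^\dagger E_vJ_u)\Delta]\bigr| .
\]
The POVM $(E_v)_v$ does not depend on Alice's last message. If $r\ge2$, Bob can therefore perform it at the end of turn $r-2$, and the protocol can stop after turn $r-1$. If $r=1$, the two parties measure independently. In both cases, the operators $A_u\otimes J_u^\dagger E_vJ_u$ come from an $(r-1)$-round protocol, so the last sum is at most $\norm\Delta_{(r-1)}$.
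\end{proof}

\section{Further Remarks}\label{sec:remarks}

\subsection{On Removing Many Rounds at Once}

Several turns can be made idle together, and most of them save two rounds each.

\begin{proposition}\label{prop:many}
For $r\ge2$, $1\le j\le\floor{r/2}$ and every Hermitian $\Delta$ on $\C^d\otimes\C^d$,
\[
\norm\Delta_{(r)}\le d^{\,j/\floor{r/2}}\,\norm\Delta_{(r-2j+1)} .
\]
\end{proposition}
\begin{proof}
We keep the notation of Section~\ref{sec:reduction} and set $t=j/(w-1)$. For a set $T\subseteq[w-1]$ of size $j$, let $a_T=te_{w-1}+\sum_{i\in T}a_i$. At a point with real part $a_T$, identity~\eqref{eq:idle} makes Bob's $i$-th turn idle for every $i\in T$. In addition, the operators of his last turn are multiplied on the right by the contraction $\sigma_{w-1}^{t/2}$. We complete them to an instrument by adding one outcome, which we leave out of the sum over transcripts.

After the idle turns are removed, Bob has $w-j$ turns and still acts last. So the protocol has at most $2(w-j)-1\le r-2j+1$ rounds. The argument of Lemma~\ref{lem:early} now gives $N(a_T)\le\norm\Delta_{(r-2j+1)}$. The average of $a_T$ over all $T$ is $te_{w-1}+t(e_0-e_{w-1})=te_0$. We conclude by Claim~\ref{clm:convex} and~\eqref{eq:scale}.
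\end{proof}

In particular, a protocol with $r\ge2\log d+2$ rounds can shed $\Omega(r/\log d)$ of them and keep a constant fraction of its bias.

\subsection{On Explicit Locks}

The locks of Lemma~\ref{lem:locks} are random. For the identification task, mutually unbiased bases give an explicit hierarchy with half the optimal exponent. Let $n$ be an odd prime, and take the bases of Ivanovi\'c~\cite{Iva81},
\[
U_k\ket x=\frac1{\sqrt n}\sum_{t\in[n]}e^{2\pi\ii(kt^2+xt)/n}\ket t\qquad(k,x\in[n]).
\]
Any two vectors from different bases have inner product of modulus $n^{-1/2}$.

\begin{proposition}
Let all registers in~\eqref{eq:chain} have dimension $n$, and use this family for every lock. Then every $r$-round protocol in which Bob starts identifies a uniformly random $\psi_x$ with probability at most $(r+1)/\sqrt n$.
\end{proposition}
\begin{proof}
Let $p$ be a probability vector, and let $u_k$ be any vector of the $k$-th basis. For every unit vector $a$,
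\[
\Bigl\|\sum_ka_k\sqrt{p(k)}\,u_k\Bigr\|_2^2\le\norm p_\infty+\frac1{\sqrt n}\Bigl(\sum_k|a_k|\sqrt{p(k)}\Bigr)^2\le\norm p_\infty+\frac1{\sqrt n}.
\]
Hence $\norm{\sum_kp(k)\proj{u_k}}_\infty\le\norm p_\infty+n^{-1/2}$. Lemma~\ref{lem:posterior} holds for any locks, so $\E\norm{p_j}_\infty\le\E\norm{p_{j-1}}_\infty+n^{-1/2}$. The success probability is thus at most $\E\norm{p_r}_\infty\le1/n+r/\sqrt n$.
\end{proof}

\end{document}
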